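\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The logarithm in Solymosi's sum-product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary: 11B30.
Secondary: 11N25, 11N37.\\
Key words and phrases. Sum-product estimates, product sets, multiplication
table, number of prime factors.}}

\begin{abstract}
Solymosi proved in 2009 that $|A+A|^2|AA|\gg|A|^4/\log|A|$ for finite sets of
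positive real numbers. Intervals show that this is sharp apart from the power
of the logarithm, and the correct power was known to lie between
$\log4-1\approx0.386$ and $1$. We prove that it is $1$: for every $n$, some set
of $n$ integers attains Solymosi's bound to within a factor
$O((\log\log n)^{3/2})$. We also obtain: (i) the same conclusion for two sets
of arbitrary sizes; and (ii) sets of $n$ rational numbers with
$|AA+A|\le n^{2-c/\log\log n}$, improving a construction of Roche-Newton,
Ruzsa, Shen and Shkredov.
\end{abstract}

\section{Introduction and statements of results}

\subsection{Solymosi's inequality}

For finite sets $A$, $B$ of positive real numbers, let $A+B$, $AB$ and $A/B$
be the sets of sums, products and quotients of an element of $A$ and an element
of $B$. The sum-product problem of Erd\H os and Szemer\'edi \cite{ES} asks how
small $A+A$ and $AA$ can be at the same time. A central result of the subject
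is the inequality
\begin{equation}\label{Sol}
|A+A|^2\,|AA|\gg\frac{|A|^4}{\log|A|}\qquad(|A|\ge2),
\end{equation}
due to Solymosi \cite{So}. It yields the sum-product exponent $4/3$, and the
improvements of that exponent which began with Konyagin and Shkredov \cite{KS}
are built on its proof.

As Solymosi observed, the set $\{1,\dots,n\}$ shows that \eqref{Sol} is sharp
up to the power of the logarithm. This leaves the problem of finding that
power, namely the infimum $\vartheta$ of the exponents $t$ for which
\begin{equation}\label{expo}
|A+A|^2\,|AA|\gg_t\frac{|A|^4}{(\log|A|)^t}
\end{equation}
holds for all $A$. There are reasons to suspect that $\vartheta<1$. Li and Shen
\cite{LS} proved that no logarithm is needed when $AA$ is replaced by $A/A$.
Moreover, \eqref{Sol} is deduced from a bound for the multiplicative energy by
the Cauchy--Schwarz inequality, and for an interval this step loses a power of
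the logarithm. Indeed, writing $\log_2$ for $\log\log$, we have by Ford's
theorem on the multiplication table \cite{Fo08}
$$
|AA|\asymp\frac{n^2}{(\log n)^{\delta}(\log_2n)^{3/2}}
\qquad(A=\{1,\dots,n\},\ n\ge3),
$$
with $\delta:=1-(1+\log_22)/\log2\approx0.08607$. Thus intervals only give
$\vartheta\ge\delta$.

Elekes and Ruzsa \cite{ER} obtained a better example by deleting from the
interval the integers with abnormally few prime factors. Their set has bounded
doubling and $|A|^2/(\log|A|)^{\log4-1+o(1)}$ products. Xu and Zhou \cite{XZ}
showed that this exponent cannot be increased for subsets of positive density
of an arithmetic progression of integers. As far as we know, the best bounds
recorded up to now are therefore
$$
0.38629\approx\log4-1\le\vartheta\le1 .
$$
We show that $\vartheta=1$. Define
$$
\sigma_n:=\frac1{n^4}\min_{\substack{A\subset\,]0,\infty[\\|A|=n}}|A+A|^2\,|AA| .
$$

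\begin{theorem}\label{main}
For $n\ge3$, we have
\begin{equation}\label{enc}
\frac1{\log n}\ll\sigma_n\ll\frac{(\log_2n)^{3/2}}{\log n}.
\end{equation}
More precisely, there is a set $A$ of $n$ positive integers such that
\begin{equation}\label{sizes}
\max A\ll n(\log n)^{\log4-1}\sqrt{\log_2n},\qquad
|AA|\ll\frac{n^2\sqrt{\log_2n}}{(\log n)^{\log16-1}}.
\end{equation}
\end{theorem}

The lower bound in \eqref{enc} is \eqref{Sol}. The upper bound follows from
\eqref{sizes}, because $|A+A|\le2\max A$. The theorem settles the power of
$\log n$ in $\sigma_n$. It does not determine the power of $\log_2n$, which we
leave open.

\begin{remarks}
(i) Since \eqref{sizes} bounds the largest element of $A$, inequality
\eqref{expo} remains false for every $t<1$ when $A+A$ is replaced by $A-A$, or
by the sum of any fixed number of copies of $A$.

(ii) It also follows that the power of the logarithm is optimal in the
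extension of \eqref{Sol} to complex numbers by Konyagin and Rudnev \cite{KR}.
\end{remarks}

Our sets consist of integers with a prescribed, atypical number of prime
factors. Level sets of this kind were used by Ford \cite{Fo18} to make product
sets large, and by La Bret\`eche, Munsch and Tenenbaum \cite{BMT} to make the
multiplicative energy small. In those works the level lies below the normal
one. We take it to be twice the normal one. The doubling constant then grows
like a power of $\log n$, but the product set shrinks enough to outweigh this.

\subsection{Sets of different sizes}

Solymosi \cite{So} also gave a version of \eqref{Sol} for two sets, in which
only the smaller cardinality appears in the logarithm:
\begin{equation}\label{Sol2}
|A+A|\,|B+B|\,|AB|\gg\frac{|A|^2|B|^2}{\log|B|}\qquad(|A|\ge|B|\ge2).
\end{equation}
Here again the power of the logarithm is optimal, whatever the relative sizes
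of the two sets.

\begin{theorem}\label{two}
For all integers $n\ge m\ge3$, there are sets of positive integers $B\subset A$
with $|A|=n$, $|B|=m$, and
\begin{equation}\label{twob}
|A+A|\,|B+B|\,|AB|\ll\frac{m^2n^2(\log_2m)^{3/2}}{\log m}.
\end{equation}
The implied constant is absolute.
\end{theorem}

\subsection{The set $AA+A$ over the rationals}

Balog \cite{Ba} conjectured that $|AA+A|\ge|A|^2$ for every finite set $A$ of
positive real numbers. As Shakan observed, this is true for positive integers,
since the numbers $a\max A+b$ $(a,b\in A)$ are then distinct. Roche-Newton,
Ruzsa, Shen and Shkredov \cite{RRSS} disproved the conjecture with sets of
rational numbers, for which they saved a power of $\log_2|A|$. After the
disproof of the real sum-product conjecture by Bloom, Sawin, Schildkraut and
Zhelezov \cite{BSSZ}, a fixed power of $|A|$ was saved by Roche-Newton,
Schildkraut and Warren \cite{RSW}. Their sets lie in number fields of unbounded
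degree, and we know of no improvement on \cite{RRSS} within $\mathbb Q$.

The construction in \cite{RRSS} rests on integers with a normal number of small
prime factors. By allowing far more prime factors, we get a saving of the same
shape as in the classical example of Erd\H os and Szemer\'edi \cite{ES}.

\begin{theorem}\label{rat}
Let $c:=\frac23\log\frac43\approx0.19179$. As $n\to\infty$, there is a set $A$
of $n$ positive rational numbers such that
$$
|AA+A|\le n^2\exp\Big\{-\big(c+o(1)\big)\frac{\log n}{\log_2n}\Big\}.
$$
\end{theorem}

We do not claim that the constant $c$ is optimal.

\section{Proof of Theorems \ref{main} and \ref{two}}

\subsection{Two lemmas on the number of prime factors}

Throughout this section, $y$ exceeds a sufficiently large absolute constant
$y_0$, and all implied constants are absolute. The letter $p$ denotes a prime.
Put
$$
\PP:=\{p:5\le p\le y\},\qquad
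\ell:=\sum_{p\in\PP}\frac1p,\qquad
\Omega_\PP(a):=\sum_{\substack{p^\nu\|a\\p\in\PP}}\nu .
$$
The function $\Omega_\PP$ is completely additive. Mertens' estimates give
\begin{equation}\label{Mer}
\e^{\ell}\asymp\log y,\qquad\sum_{p\in\PP}\frac{\log p}p\le2\log y .
\end{equation}
We leave out the primes $2$ and $3$ so that the series \eqref{gen} below
converges on the circle $|z|=4$.

The next two lemmas are local laws of a classical type, going back to Hal\'asz
\cite{Ha}; see also \cite[ch.~0]{HT}. We include proofs in the form that we
need. Apart from the estimates of Chebyshev and Mertens, they use only the
following standard sieve bound (see, e.g., \cite[ch.~III.6]{Te}): if
$\Phi(x,y)$ is the number of positive integers $h\le x$ with no prime factor
$\le y$, then
\begin{equation}\label{sieve}
\Phi(x,y)\gg\frac x{\log y}\qquad(y\ge y_0,\ x\ge y^2).
\end{equation}

\begin{lemma}\label{low}
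Let $k:=\lfloor2\ell\rfloor$. For $x\ge y^{10}$, we have
$$
\big|\{a\le x:\Omega_\PP(a)=k\}\big|\gg\frac{x\,\e^{\ell}}{2^k\sqrt\ell}.
$$
\end{lemma}

\begin{proof}
Give the $k$-tuple $(p_1,\dots,p_k)\in\PP^k$ the weight $1/(p_1\cdots p_k)$.
The total weight is $\ell^k$. Since $k\le2\ell$, we deduce from \eqref{Mer}
that
$$
\sum_{p_1,\dots,p_k\in\PP}\frac{\log(p_1\cdots p_k)}{p_1\cdots p_k}
=k\ell^{k-1}\sum_{p\in\PP}\frac{\log p}p\le4\ell^k\log y .
$$
The tuples with $p_1\cdots p_k>y^8$ therefore have total weight at most
$\frac12\ell^k$. Let $\DD$ be the set of integers $d\le y^8$ that are products
of $k$ elements of $\PP$, not necessarily distinct. Each $d\in\DD$ comes from
at most $k!$ tuples. Hence, by Stirling's formula,
$$
\sum_{d\in\DD}\frac1d\ge\frac{\ell^k}{2\,k!}\ge\frac{k^k}{2^{k+1}k!}
\gg\frac{\e^{2\ell}}{2^k\sqrt\ell}.
$$

Consider the products $a=dh$, where $d\in\DD$, $h\le x/d$, and $h$ has no prime
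factor $\le y$. They are distinct and satisfy $\Omega_\PP(a)=k$. As
$x/d\ge y^2$, it follows from \eqref{sieve} and \eqref{Mer} that their number
is
\[
\sum_{d\in\DD}\Phi(x/d,y)\gg\frac x{\log y}\sum_{d\in\DD}\frac1d
\gg\frac{x\,\e^{\ell}}{2^k\sqrt\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{up}
For $x\ge y$ and every integer $j\ge0$, we have
$$
\big|\{a\le x:\Omega_\PP(a)=j\}\big|\ll\frac{x\,\e^{3\ell}}{4^j\sqrt\ell}.
$$
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $T_i$ be the sum of $1/h$ over the positive integers
$h$ such that $\Omega_\PP(h)=i$ and no prime factor of $h$ exceeds $x$. In
particular, $T_i=0$ for $i<0$. For $|z|\le4$, we have the absolutely convergent
expansion
\begin{equation}\label{gen}
\sum_{i\ge0}T_iz^i=\prod_{p\in\PP}\Big(1-\frac zp\Big)^{-1}
\prod_{\substack{p\le x\\p\notin\PP}}\Big(1-\frac1p\Big)^{-1}.
\end{equation}
The first product equals $\exp\{\ell z+O(1)\}$, because $|z|/p\le\frac45$ for
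$p\in\PP$. The second is $\asymp\e^{-\ell}\log x$ by Mertens' formula. We apply
Cauchy's formula on $|z|=4$ and use the inequality $\cos t\le1-2t^2/\pi^2$
$(|t|\le\pi)$. This gives
\begin{equation}\label{Ti}
T_i\ll\frac{\log x}{4^i\,\e^{\ell}}\int_{-\pi}^{\pi}\e^{4\ell\cos t}\,{\rm d}t
\ll\frac T{4^i}\quad(i\in\mathbb Z),
\qquad\text{where}\quad T:=\frac{\e^{3\ell}\log x}{\sqrt\ell}.
\end{equation}

Let $\MM$ be the set to be counted. For $a\le x$, we have
$$
\log x=\log\frac xa+\sum_{ph=a}\log p
+\sum_{\substack{p^\nu h=a\\\nu\ge2}}\log p .
$$
Summing over $a\in\MM$, we get $|\MM|\log x=S_1+S_2+S_3$, say. Since
$\log(x/a)\le x/a$, we have $S_1\le xT_j$. In $S_2$, the value of
$\Omega_\PP(h)$ is $j$ or $j-1$. Chebyshev's bound
$\sum_{p\le x/h}\log p\ll x/h$ thus yields $S_2\ll x(T_j+T_{j-1})$. In $S_3$,
the value of $\Omega_\PP(h)$ is $j-\nu$ if $p\in\PP$, and $j$ otherwise.
Inserting the factor $x/(p^\nu h)\ge1$ and using \eqref{Ti}, we find
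\begin{align*}
S_3&\le x\sum_{\nu\ge2}\bigg\{\sum_{p\notin\PP}\frac{\log p}{p^\nu}T_j
+\sum_{p\in\PP}\frac{\log p}{p^\nu}T_{j-\nu}\bigg\}\\
&\ll\frac{xT}{4^j}\bigg\{1+\sum_{p\ge5}\sum_{\nu\ge2}
\Big(\frac4p\Big)^\nu\log p\bigg\}\ll\frac{xT}{4^j}.
\end{align*}
By \eqref{Ti}, the same bound holds for $S_1$ and $S_2$. Dividing by $\log x$
proves the lemma.
\end{proof}

\subsection{Completion of the proofs}

We begin with Theorem \ref{two}. If $m\le y_0^{10}$, the sets
$A=\{1,\dots,n\}$ and $B=\{1,\dots,m\}$ will do, since the left-hand side of
\eqref{twob} is then at most $4m^2n^2$. Otherwise, put
$$
y:=m^{1/10},\qquad k:=\lfloor2\ell\rfloor,\qquad
\varrho:=\frac{\e^{\ell}}{2^k\sqrt\ell}.
$$
By \eqref{Mer}, we have
\begin{equation}\label{orders}
\e^{\ell}\asymp\log m,\qquad\ell\asymp\log_2m,\qquad
1/\varrho\asymp(\log m)^{\log4-1}\sqrt{\log_2m}.
\end{equation}
Let $A$ consist of the $n$ smallest positive integers $a$ with
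$\Omega_\PP(a)=k$, and let $B$ consist of the $m$ smallest.

By Lemma \ref{low}, there is an absolute constant $c_0>0$ such that, for every
$x\ge m$, at least $c_0\varrho x$ integers $a\le x$ satisfy $\Omega_\PP(a)=k$.
In particular $c_0\varrho\le1$. Hence the numbers
$$
X:=\frac n{c_0\varrho},\qquad Y:=\frac m{c_0\varrho}
$$
are both at least $m$, and the lemma applies to each of them. It follows that
\begin{equation}\label{sums}
A\subset[1,X],\qquad B\subset[1,Y],\qquad|A+A|\,|B+B|\le4XY .
\end{equation}

Every element of $AB$ is at most $XY$, and $\Omega_\PP$ takes the value $2k$ on
all of $AB$. Lemma \ref{up} therefore gives
\begin{equation}\label{prods}
|AB|\ll\frac{XY\e^{3\ell}}{16^k\sqrt\ell}
=XY\varrho^4\,\frac{\ell^{3/2}}{\e^{\ell}}.
\end{equation}
Combining \eqref{sums} and \eqref{prods}, we obtain
$$
|A+A|\,|B+B|\,|AB|\ll(X\varrho)^2(Y\varrho)^2\,\frac{\ell^{3/2}}{\e^{\ell}}
\ll m^2n^2\,\frac{\ell^{3/2}}{\e^{\ell}}.
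$$
In view of \eqref{orders}, this is \eqref{twob}.

To prove Theorem \ref{main}, we may assume that $n>y_0^{10}$. Take $m=n$ above,
so that $B=A$. Then \eqref{sums} and \eqref{prods} become
$$
\max A\ll n/\varrho,\qquad|AA|\ll n^2\varrho^2\ell^{3/2}\e^{-\ell},
$$
and \eqref{sizes} follows from \eqref{orders}.\qed

\section{Proof of Theorem \ref{rat}}

As in \cite{RSW}, we multiply an additively structured set by a set with few
products, and arrange that the additive term is absorbed. The part played there
by the units of a number field is played here by the divisors of a product of
small primes. The absorption comes from a rescaling, as in \cite{RRSS}.

Let $q_r$ be the product of the first $r$ primes. Given a large integer $n$,
let $r$ be the largest integer such that
\begin{equation}\label{defr}
2^rq_r^{3/2}\le n,
\end{equation}
and write $q:=q_r$. Since $\log q_r\sim r\log r$ by the prime number theorem,
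we have
\begin{equation}\label{sizer}
r=\Big(\frac23+o(1)\Big)\frac{\log n}{\log_2n}.
\end{equation}

Exactly $2^{r-1}$ divisors of $q$ are smaller than $\sqrt q$. They are covered
by $O(\log n)$ intervals $[\Delta,2\Delta[$ with $1\le\Delta\le\sqrt q$. We may
thus fix such a $\Delta$ for which the set
$$
D:=\{d:d\mid q,\ \Delta\le d<2\Delta\}
$$
satisfies $2^r/\log n\ll|D|\le2^r$. With $\varphi$ denoting Euler's function,
put
$$
M:=q\bigg\lceil\frac n{|D|\varphi(q)}\bigg\rceil .
$$
By \eqref{defr}, we have $M\ge n/|D|\ge q^{3/2}$, and the quantity inside the
ceiling is at least $1$. Moreover $q/\varphi(q)\le r+1\ll\log n$. Consequently,
\begin{equation}\label{sizeM}
q\Delta\le M\le\frac{2nq}{|D|\varphi(q)}\ll\frac{n(\log n)^2}{2^r}.
\end{equation}

The fractions
$$
\frac u{dq}\qquad\big(d\in D,\ 1\le u\le M,\ (u,q)=1\big)
$$
are in lowest terms, and so are distinct. As $q$ divides $M$, there are
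$|D|M\varphi(q)/q\ge n$ of them. Let $A$ consist of any $n$ of these fractions.

If $a_i=u_i/(d_iq)\in A$ for $1\le i\le3$, then
$$
a_1a_2+a_3=\frac w{d_1d_2q^2},\qquad\text{with}\quad
w:=u_1u_2+u_3d_1d_2\frac q{d_3}.
$$
Since $d_3$ divides $q$, the number $w$ is a positive integer. Since
$d_1d_2/d_3<4\Delta$, it follows from \eqref{sizeM} that
$w\le M^2+4Mq\Delta\le5M^2$. Finally, $d_1d_2$ divides $q^2$, and hence takes
at most $3^r$ values. We conclude from \eqref{sizeM} that
$$
|AA+A|\le5\cdot3^rM^2\ll n^2(\log n)^4\Big(\frac34\Big)^r .
$$
Together with \eqref{sizer}, this proves the theorem.\qed

\section{Concluding remarks}

We explain informally why the level was chosen as it was. Nothing in this
section is used in the proofs. Let $Q(z):=z\log z-z+1$, take $y$ to be a fixed
power of $x$, and disregard powers of $\log_2x$. The set $A$ of integers
$a\le x$ with $\Omega_\PP(a)=\lfloor z\ell\rfloor$ has density
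$(\log x)^{-Q(z)}$, and its product set lies in a set of density
$(\log x)^{-Q(2z)}$, provided that the primes up to $2z$ are removed from
$\PP$. This gives the lower bound $Q(2z)-4Q(z)$ for $\vartheta$. At $z=1$ we
recover the exponent $\log4-1$ of Elekes and Ruzsa. The derivative of this
function is $2\log(2/z)$, so its maximum is attained at $z=2$, where it equals
$1$.

The exact agreement with \eqref{Sol} has a simple cause. The multiplicative
energy of $\{1,\dots,x\}$ has order $x^2\log x$, the largest that Solymosi's
argument allows. Most of it comes from quadruples $(ab,cd,ac,bd)$ in which $a$,
$b$, $c$, $d$ have a normal number of prime factors, so that each entry has
twice the normal number. Passing to the level $z=2$ keeps this energy, up to a
power of $\log_2x$, and removes the many rarely represented products that make
the Cauchy--Schwarz inequality wasteful.

It remains to find the exact order of $\sigma_n$. Fixing the number of prime
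factors of $ab$, $cd$, $ac$ and $bd$ imposes three independent conditions, each
of which costs a factor $\sqrt{\log_2x}$. This accounts for the gap in
\eqref{enc}. We expect the upper bound there to be the true order, but we have
not proved even that $\sigma_n\log n$ tends to infinity.

\end{document}
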